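\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\lev}{\mathsf{lev}}

\title{The Price of Reporting in Space-Efficient Text Indexing:\\ Tight Bounds for Local Indexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A text of length $n$ over the alphabet $[0\dd\sigma)$ can be indexed in $\cO(n\log\sigma)$ bits so that a suffix array entry is retrieved in $\cO(\log_\sigma^\epsilon n)$ time, and the $\occ$ occurrences of a pattern of length $m$ are reported in $\cO(m+\occ\cdot\log_\sigma^\epsilon n)$ time. The factor $\log_\sigma^\epsilon n$ goes back to Grossi and Vitter [STOC 2000] and has not been improved. The best lower bound for suffix array access is $\Omega(\log\log n/\log\log\log n)$ [Kempa and Kociumaka, 2026], and known cell-probe techniques cannot go beyond $\log\log n$.

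We prove that, over large alphabets, this factor is necessary for every \emph{local} index. In such an index, each memory cell is an arbitrary function of the surroundings of a few prescribed suffixes, and each suffix affects few cells. ``Few'' may be as many as $2^{\log^{1-\delta}n}$, and the query algorithm is unrestricted. We show that a local index of $kn\log\sigma$ bits needs $(\log_\sigma n)^{\Omega(1/k)}$ probes per suffix array access, which is tight up to the constant in the exponent. The same factor is necessary for reporting. In particular, no local index combines $\cO(n\log\sigma)$ bits with $\cO(m+\occ)$ time. For the underlying ball inheritance problem we find the exact exponent. The proof runs the encoder on inputs that correspond to no text, and shows that the memory then holds a separate copy's worth of information for every scale.
\end{abstract}

\section{Introduction}

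An index for a text $T[1\dd n]$ over $[0\dd\sigma)$ should count or report the $\occ$ occurrences of a given pattern $P[1\dd m]$. With $\cO(n\log n)$ bits, the suffix tree~\cite{Wei73} counts in $\cO(m)$ time and reports in $\cO(m+\occ)$ time. With $\cO(n\log\sigma)$ bits, counting still takes $\cO(m)$ time~\cite{FM05,BN14}. Reporting, however, costs one suffix array access per occurrence, and an access to the compressed suffix array of Grossi and Vitter~\cite{GV05} takes $\cO(\log_\sigma^\epsilon n)$ time, for any constant $\epsilon>0$.

This cost is passed on to other problems. Bals et al.~\cite{BCL26} and Pissis and Thankachan~\cite{PT26} answer advanced counting queries by storing the answers for frequent patterns and reporting the occurrences of the others. The latter obtain $\cO(m\log_\sigma^\epsilon n)$ time in $\cO(n\log\sigma)$ bits, or $\cO(m)$ time with $\cO(n(\log\log n)^2)$ more bits. Both constructions are designed around the slowness of reporting.

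It is not known whether this slowness is inherent. For the \emph{inverse} suffix array, the same factor was recently reduced by Thankachan~\cite{Tha26} and then removed by Kempa and Kociumaka~\cite{KK26b}. For the suffix array itself, Kempa and Kociumaka~\cite{KK26a} proved that $\cO(n)$-bit indexes of binary texts need $\Omega(\log\log n/\log\log\log n)$ probes. They used a lower bound of Gr{\o}nlund and Larsen~\cite{GL16} for \emph{ball inheritance}, the problem behind the $\log^\epsilon n$ factor in linear-space range reporting~\cite{Cha88,CLP11}. Gr{\o}nlund and Larsen conjectured that the upper bound for ball inheritance is tight. They also observed that known techniques cannot prove more than $\Omega(\log\log n)$ for any problem with so few queries. An exponential gap thus remains.

\begin{center}
\fbox{\begin{minipage}{0.85\linewidth}\centering
\emph{Must an index of $\cO(n\log\sigma)$ bits pay $\log_\sigma^{\Omega(1)}n$ time per reported occurrence?}
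\end{minipage}}
\end{center}

\subsection{Our Contributions}

We answer this question positively for large alphabets, under one structural condition on the memory. Let $L=2\lceil\log_\sigma n\rceil$. The \emph{record} of a position $j$ consists of $j$, the fragment $T[j-L\dd j+L]$, and the ranks $\ISA[j-L\dd j+L]$ of the suffixes starting in this fragment (with the ranges truncated to $[1\dd n]$). The record of a rank $r$ is the record of the position $\SA[r]$. We call the $n$ positions and the $n$ ranks the \emph{entries}.

\begin{definition}\label{def:local}
An index for a family $\cT$ of texts of length $n$ is \emph{$\lambda$-local} if there is a bipartite graph between its cells and the entries such that:
\begin{description}
\item[1. Sparsity:] the graph has maximum degree at most $\lambda$ and is the same for all texts in $\cT$;
\item[2. Dependence:] the content of every cell is a function of the records of its neighbors.
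\end{description}
\end{definition}

The graph and the functions are arbitrary. A cell may hash, XOR, or otherwise encode entries that are far apart both in the text and in the suffix array. Cells may have variable length, and a query may probe any cells adaptively. For each rank, the classical indexes~\cite{FM05,GV05,Rao02} keep some nearby letters, the ranks of some nearby suffixes, or a sampled position. All of these are part of the record. We check in Section~\ref{sec:apps} that the Grossi--Vitter scheme is local on our hard texts.

\begin{theorem}[Main Result]\label{thm:main}
For all integers $h\ge2$ and $\sigma\ge400h^4$, there is a family $\cT_{\sigma,h}$ of texts over $[0\dd\sigma)$, of a common length $n$ with $h/2\le\log_\sigma n\le h+1$, such that the following holds for every $\lambda$-local index for $\cT_{\sigma,h}$ of at most $kn\log\sigma$ bits, where $k,t\ge1$.
\begin{enumerate}
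\item If it returns any $\SA[r]$ with $t$ probes, then
$t=\Omega\bigl(\min\bigl\{h^{1/(88k)},\ \frac{\log\sigma}{\log(\lambda h)}\bigr\}\bigr)$.
\item If it reports the occurrences of any pattern with $t\cdot(m+\occ)$ probes, then
$t=\Omega\bigl(\min\bigl\{h^{1/(88k)},\ \frac{\log\sigma}{h\log(\lambda h)}\bigr\}\bigr)$.
\end{enumerate}
The hidden constants are absolute. The bounds also hold for randomized indexes with error probability $1/3$.
\end{theorem}

For example, fix $\delta\in(0,1)$ and take
\begin{equation}\label{eq:regime}
\log\sigma=h^{\lceil3/\delta\rceil}\qquad\text{and}\qquad \log n\le\lambda\le2^{\log^{1-\delta}n}.
\end{equation}
Then $h=\log^{\Theta(1)}n$, and the second term of each minimum is $\Omega(h)$. Both bounds become $t=\log^{\Omega(1/k)}n$.

\paragraph{Applications.} We draw three consequences for local structures.
\begin{description}
\item[Ball Inheritance:] On trees of depth $h$ and large fan-out, $k$ times the size of a balanced instance allows $\Theta(h^{1/\lfloor k\rfloor})$ probes and no fewer, for every constant $k\ge1$. This confirms the linear-space case of the conjecture in~\cite{GL16} in this setting.
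\item[Suffix Array Access:] Under~\eqref{eq:regime}, the Grossi--Vitter trade-off is optimal. Moreover, $(\log\log n)^{\cO(1)}$ probes require a space overhead of $\Omega(\log\log n/\log\log\log n)$, which is also tight.
\item[Reporting Occurrences:] Under~\eqref{eq:regime}, no index of $\cO(n\log\sigma)$ bits reports in $(m+\occ)\log^{o(1)}n$ time. This does not follow from the bound for a single access, because a reporting query may share work among the occurrences.
\end{description}

\paragraph{What Remains Open.} We do not prove a lower bound for unrestricted indexes, and Theorem~\ref{thm:main} says nothing about constant alphabets. It is therefore incomparable with~\cite{KK26a}: the bound is exponentially higher, but the model is narrower. Definition~\ref{def:local} also excludes cells whose dependencies are chosen adaptively from the text, such as the tables used for function inversion~\cite{Hel80}. Finally, our bounds concern reporting, and not the counting queries of~\cite{PT26}.

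\paragraph{Our Techniques.} The compressed suffix array stores the same information several times, once for each length of jump through the text. Entropy cannot detect such repetition directly, because the copies are equal. A local encoder, however, can be run on \emph{inconsistent} inputs, in which the records are chosen independently. On such inputs the copies become independent as well.

We build the memories of many inconsistent inputs and execute a query by hopping between them. Every hop computes an address, and the address reveals part of an input. Running sparse sets of queries first and denser sets later, we recover a new copy's worth of information at every scale. The main obstacle is that early queries may visit, and so use up, the places needed by later ones. We replace such visits by public randomness.

Several ingredients have precedents. The hopping is inspired by the use of random regular graphs and random lifts to prove entropy inequalities~\cite{BS18,BGH19}. Compressing a permutation by simulating queries appears in~\cite{GT00,Gol09}, and choosing from a short public list of random tapes in~\cite{New91}. Summing over geometric scales is familiar from~\cite{PD06}, and butterflies as hard instances from~\cite{Pat11}. Point sets and ball inheritance were encoded as texts in~\cite{CHS15,KK26a}.

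\paragraph{Paper Organization.} Section~\ref{sec:prel} defines the model and an intermediate problem, \textsc{Tracing}. Section~\ref{sec:toolbox} shows how to simulate queries on inconsistent inputs. Section~\ref{sec:tracing} proves the lower bound for \textsc{Tracing}, and Section~\ref{sec:texts} transfers it to texts. Section~\ref{sec:apps} contains the applications and the matching upper bounds.

\section{Preliminaries}\label{sec:prel}

Logarithms are in base 2. Every text ends with a sentinel $\$$ that is smaller than all letters. The value $\SA[r]$ is the starting position of the $r$-th smallest suffix, and $\ISA$ is the inverse permutation of $\SA$.

We work in the cell-probe model, where computation is free and a probe returns one whole cell. The possible contents of each cell form a prefix-free set of bit strings; fixed-length words are a special case. The size of a structure is the total length of its cells. Bounds on size and probes are worst-case. A randomized structure has public coins, which may also determine its dependency graph. Its error probability is bounded for every input and query.

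Let $q\ge2$ be a power of two, let $h\ge2$, and let $\mathcal{H}$ be a set of size $H\ge1$. Put
\[
D=q^h\qquad\text{and}\qquad N=HDh\log q.
\]
A \emph{slot} is a triple $(\beta,i,v)\in\mathcal{H}\times[0\dd h]\times\Z_q^h$, with \emph{level} $i$ and \emph{vector} $v$. A \emph{path} is a triple $(\beta,x,\Delta)\in\mathcal{H}\times\Z_q^h\times\Z_q^h$, with \emph{label} $\Delta$. At each level $i$ it passes through the slot
\[
\bigl(\beta,\ i,\ (x_1+\Delta_1,\dots,x_i+\Delta_i,\ x_{i+1},\dots,x_h)\bigr).
\]
Its slot at level $0$ is its \emph{source}. We use two facts throughout.
\begin{itemize}
\item A slot and a label determine exactly one path.
\item The slots of a path at levels $i<i'$ determine $\Delta_{i+1},\dots,\Delta_{i'}$.
\end{itemize}
A \emph{routing} is a set of paths that covers every slot exactly once. The slots of each positive level are partitioned, in an arbitrary fixed way, into \emph{batches} of size $B$.

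\medskip
\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textsc{Tracing}\\
\textbf{Preprocess:} A routing.\\
\textbf{Query:} Given a batch $Q$, return the set of sources of the $B$ paths through $Q$.
\end{minipage}}
\medskip

A structure for \textsc{Tracing} is \emph{$\lambda$-local} if there is a fixed bipartite graph $G$ between cells and slots, of maximum degree at most $\lambda$, such that each cell $c$ is a function $f_c$ of the labels of the paths through its neighbors.

\begin{lemma}\label{lem:extend}
Any $r$ pairwise disjoint paths are all contained in a uniformly random routing with probability at least $D^{-r}$. In particular, they extend to a routing.
\end{lemma}
\begin{proof}
Fix $\beta$, a level $i\ge1$, and all coordinates of the vector except the $i$-th. This leaves $q$ slots at level $i-1$ and $q$ slots at level $i$, which we call a switch. A routing is a free choice of one bijection between the two sides of every switch. Disjoint paths prescribe a partial injection in each switch, with $rh$ pairs in total. A uniform bijection contains $p$ prescribed pairs with probability $1/(q(q-1)\cdots(q-p+1))\ge q^{-p}$.
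\end{proof}

\section{Our Simulation Toolbox}\label{sec:toolbox}

In this section and the next, we fix a $\lambda$-local structure for \textsc{Tracing} of at most $kN$ bits. It makes at most $tB$ probes per query, for an integer $t\ge1$, and errs with probability at most $\eta$. Let $\varepsilon\in(0,1]$, let $C\ge3$ be a sufficiently large absolute constant, and put
\[
g=\lceil Ct/\varepsilon\rceil,\qquad \Lambda=\lambda ghB,\qquad \tau=(t+2)B.
\]
We assume that $q\ge\Lambda^{gB}$. This gives
\begin{equation}\label{eq:small}
\tau\log\Lambda\le(3t/g)\log q\le(3\varepsilon/C)\log q .
\end{equation}
The constants hidden in $\cO(\cdot)$ below do not depend on $C$. All objects are defined for each fixed outcome of the public coins.

For every slot we add to $G$ an empty \emph{dummy cell}, adjacent only to that slot. We make the algorithm begin by probing the dummy cells of its batch. It ends by probing the dummy cells of the $B$ level-$0$ slots that it outputs (a malformed output is replaced by an arbitrary one). It never probes a cell twice. It now makes at most $\tau\le\Lambda$ probes, and $G$ has maximum degree at most $\Lambda$.

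All distances are measured in $G$. The edges at each vertex are numbered, and we call these numbers \emph{ports}.

\subsection{Copies and Runs}

We use $D$ \emph{copies} of the memory. For each slot $a$, independently, let $\pi_a$ be a uniformly random bijection from the copies to the labels. Write $\pi$ for the family of all these bijections. In copy $u$, cell $c$ contains
\[
M_u[c]=f_c\bigl((\pi_a(u))_{a\text{ adjacent to }c}\bigr).
\]
If this tuple of labels occurs in no routing, we let $M_u[c]$ be a shortest possible content of $c$.

\begin{lemma}\label{lem:size}
The expected size of each $M_u$ is at most $kN$ bits.
\end{lemma}
\begin{proof}
For fixed $u$, the labels $\pi_a(u)$ are independent and uniform. Consider one cell. By Lemma~\ref{lem:extend}, each tuple that occurs in a routing is at least as likely in a uniform routing as in copy $u$. All other tuples give a shortest content. So the expected length of the cell is no larger in copy $u$ than for a uniform routing.
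\end{proof}

A \emph{task} is a pair $(u,Q)$ of a copy and a batch. Its \emph{run} executes the query algorithm on $Q$ and draws paths when they are needed. Each path is drawn at one of its slots, called its \emph{origin}. Its other $h$ slots are \emph{anchors}. The \emph{home} of an anchor $a$ of a path with label $\Delta$ is the copy $\pi_a^{-1}(\Delta)$.

When the algorithm probes a cell $c$, the run goes through the neighbors $a$ of $c$ in port order. If $a$ is not yet on a drawn path, it does the following.
\begin{enumerate}
\item If some anchor is within distance $2\tau$ of $a$, let $u'$ be its home. Otherwise let $u'=u$.
\item Draw the path with origin $a$ and label $\pi_a(u')$.
\item \emph{Abort} if an anchor of the new path is within distance $4\tau$ of another slot of this path, of a slot of an earlier path, or of a slot of $Q$.
\end{enumerate}
The run then answers the probe by evaluating $f_c$ on the labels of the drawn paths.

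Until an abort, anchors are more than $4\tau$ apart, so the first step is unambiguous. The drawn paths are also pairwise disjoint. By Lemma~\ref{lem:extend}, the run is therefore a prefix of an execution on a genuine routing.

The addresses, the contents, and the decision to abort depend only on $Q$ and the successive labels. A \emph{script} for $Q$ is the full sequence of labels of an execution that ends without aborting.

\begin{lemma}\label{lem:run}
For every task:
\begin{enumerate}
\item the run follows each script $\omega$ with probability exactly $D^{-|\omega|}$;
\item it aborts with probability at most $1/\Lambda$;
\item it ends with a wrong answer with probability at most $\eta$, taken over $\pi$ and the coins.
\end{enumerate}
\end{lemma}
\begin{proof}
The run consults $\pi_b$ only for slots $b$ on drawn paths. When it draws at $a$, the bijection $\pi_a$ has thus not been consulted. So the new label is uniform given the past, which proves the first claim.

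Each anchor of a new path is uniform over at least $q$ slots. Of any two of its anchors, one is uniform over at least $q$ slots even given the other. Indeed, if their levels lie on the same side of the origin, take the farther one; otherwise they are independent. A ball of radius $4\tau$ has at most $\Lambda^{4\tau+1}$ vertices. There are at most $\Lambda\tau$ draws, so only $\Lambda^{\cO(1)}$ pairs of slots are tested. The run therefore aborts with probability at most $\Lambda^{\cO(\tau)}/q$. By~\eqref{eq:small}, this is at most $1/\Lambda$ for large $C$.

By Lemma~\ref{lem:extend}, a uniform routing contains the paths of a script $\omega$ with probability at least $D^{-|\omega|}$. In that event, the algorithm behaves as it does on $\omega$. These events are disjoint for distinct scripts. Summing over the scripts with a wrong answer gives the third claim.
\end{proof}

\subsection{Sites}

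Fix a run that does not abort. Consider the subgraph of $G$ formed by the probed cells and their neighbors. Its connected components are the \emph{sites}. A site that meets $Q$ is a \emph{root}. Every slot of a site is an origin or an anchor.

A site has diameter at most $2\tau$. Hence it contains at most one anchor, and a root contains none. The \emph{home} of a root is $u$, and the home of a site with an anchor is the home of that anchor. If a site has an anchor on a path $e$, its \emph{parent} is the site containing the origin of $e$. Sites and parents depend only on the script.

\begin{lemma}\label{lem:sites}
If a site $S$ has an anchor, then the anchor's path was drawn, during a probe of the parent, before any cell of $S$ was probed. If $S$ has a home $u'$, then the drawn path through each slot $a$ of $S$ has label $\pi_a(u')$. In particular, every probe $c$ of $S$ returns $M_{u'}[c]$.
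\end{lemma}
\begin{proof}
Consider the moment when the anchor's path was drawn. Each cell probed so far, including the current one, is isolated in $G$, or adjacent to the new origin, or adjacent to a slot of an earlier path. All these cells are at distance more than $4\tau-1$ from the anchor. So none of them belongs to $S$.

The second claim holds for the anchor by the definition of its home. Let $a$ be an origin in $S$; its path was drawn during a probe of $S$. If $S$ has an anchor, this anchor already existed and is within distance $2\tau$ of $a$, so the draw used its home. If $S$ is a root, then $a$ is within distance $2\tau$ of $Q$. No anchor is then within distance $2\tau$ of $a$, so the draw used $u$.
\end{proof}

\subsection{Replaying a Run}

We next show that a decoder can follow a chosen part of a run without access to the rest.

A \emph{selection} declares some sites \emph{live}. All roots must be live, and every other live site must have a live parent. A \emph{link} is a site, live or not, whose parent is live. The \emph{origin} and the \emph{label} of a link are those of the path through its anchor. Thus the origin of a link lies in its parent.

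The \emph{hint} of a script with a selection consists of:
\begin{itemize}
\item the partition of the probe numbers into sites, and which sites are roots, live, or links;
\item the numbers of paths drawn in live sites and in the other sites;
\item for each link, the level of its anchor, and its origin given as a probe number and a port;
\item for each root and each link, a minimal tree in the site that spans its cells and its anchor (if any), chosen canonically. Only the shape of the tree, the ports at both ends of each edge, the probe numbers of the cells, and the place of the anchor are recorded.
\end{itemize}
The identity of one vertex of such a tree determines the identities of all its vertices. A tree for a site with $r$ cells has fewer than $2r$ edges. Hence the number of possible hints is at most some $W=\Lambda^{\cO(\tau)}$.

Split the script into two subsequences: the labels $\omega_1$ drawn in live sites, and the \emph{remainder} $\omega_0$. The hint and $\omega_1$ together form the \emph{view}.

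\begin{lemma}\label{lem:view}
Given $Q$, the view determines the address and content of each live probe, and the origin, anchor, and label of each link.
\end{lemma}
\begin{proof}
We use induction on the probe number. The first probe of a root is a known dummy cell, so the tree gives all cells of the root.

At the first probe of a link, its path has already been drawn in a live site, by Lemma~\ref{lem:sites}. So its origin and label are known. The recorded level then gives its anchor, and the tree gives its cells.

At a live probe, paths are drawn at exactly those neighbors that are neither the anchor of the site nor adjacent to an earlier cell of the site. Their labels are the next elements of $\omega_1$. This gives the content of the cell.
\end{proof}

The \emph{replay} takes $Q$, a hint, and a \emph{tape} of $\Lambda^2$ labels. It executes the query algorithm and keeps a set of known paths, initially empty. It handles each probe as follows.
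\begin{enumerate}
\item If this is the first probe of a link, it \emph{announces} the origin and the anchor of the link. It computes the origin from an earlier address and a port, and the anchor from the current address and the tree. If the link is not live, it \emph{then} requests the label of the link and adds this path to the known paths.
\item If the probe is live, it requests the content of the cell.
\item If the probe is not live, it goes through the neighbors of the cell in port order. At each neighbor that is not on a known path, it adds the path given by the next label of the tape. It then evaluates $f_c$.
\end{enumerate}
A tape \emph{fits} a view if, when the requests are answered according to the view, the replay produces exactly the live addresses, origins, and anchors of the view.

Let $Z$ be a public list of $(\Lambda W)^2$ independent, uniformly random tapes.

\begin{lemma}\label{lem:tapes}
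For every task, with probability at least $1-2/\Lambda$, either the run aborts or the view of \emph{every} selection is fitted by a tape of $Z$.
\end{lemma}
\begin{proof}
For a view $V$, let $R(V)$ be the set of remainders of all scripts with selections that have view $V$. They have a common length $r$, given by the hint.

We claim that a tape beginning with some $\omega_0\in R(V)$ makes the replay follow the corresponding script. Only the probes that are not live need checking. By induction, all known paths are paths already drawn in that script. A neighbor of such a probe is either an origin or the anchor of the site. The label at an origin is read from $\omega_0$ at the same moment as in the script. The path through the anchor is already known: it came from the tape if the parent is not live, and it was requested otherwise. This proves the claim. It follows that such a tape fits $V$, and that $V$ and $\omega_0$ determine the script.

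Put $\gamma=1/(\Lambda W)$, and call $V$ \emph{rare} if $|R(V)|<\gamma D^{r}$. Fix a hint, which specifies $r$ and $r'=|\omega_1|$. At most $D^{r'}\cdot\gamma D^{r}$ scripts have a rare view with this hint. Each has probability $D^{-r-r'}$ by Lemma~\ref{lem:run}. Summing over the hints, the run has a selection with a rare view with probability at most $\gamma W=1/\Lambda$.

Now fix a run with no rare view. It has at most $W$ views, because the hint determines the selection. Each of them is fitted by no tape of $Z$ with probability at most $(1-\gamma)^{1/\gamma^2}\le\gamma$. A union bound adds another $1/\Lambda$.
\end{proof}

\section{An $\Omega(N\log h/\log(2t))$-bit Lower Bound for Tracing}\label{sec:tracing}

\begin{theorem}\label{thm:tracing}
There is an absolute constant $C$ with the following property. Let $\varepsilon\in(0,1]$, let $t\ge1$ be an integer, put $g=\lceil Ct/\varepsilon\rceil$, and suppose that $q\ge(\lambda ghB)^{gB}$. If a $\lambda$-local structure of at most $kN$ bits solves \textsc{Tracing} with $tB$ probes and error probability $\eta$, then
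\[
k\ge(1-\varepsilon-2\eta)\,(1+\lfloor\log_g h\rfloor).
\]
\end{theorem}

We prove the theorem by encoding $\pi$. The coins and the list $Z$ are public and independent of $\pi$.

Call a task \emph{good} if its run ends with the correct answer and every selection has a fitting tape in $Z$. By Lemmas~\ref{lem:run} and~\ref{lem:tapes}, a task fails to be good with probability at most $\eta+3/\Lambda$.

There are $U=HD^2$ paths in total, and $DN=Uh\log q$. A \emph{location} is a pair consisting of a path and a level. If the path has label $\Delta$ and its slot at that level is $a$, the \emph{name} of the location is $(a,\pi_a^{-1}(\Delta))$. This is a bijection between locations and pairs of a slot and a copy. To recover $\pi$, the decoder must learn the label that belongs to each of the $(h+1)U$ names.

A location is \emph{closed} once the encoding has supplied the label for its name, and \emph{open} before that. The open locations are partitioned into \emph{groups}, initially singletons. All members of a group lie on the same path. The decoder knows which names are closed and how the other names are grouped.

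\paragraph{The encoding.} We first write all memories $M_u$. We then write the labels of all names at level $0$ and close these locations.

Next come $J=1+\lfloor\log_gh\rfloor$ stages. In stage $j\in[0\dd J)$, put $s=g^j\le h$, and let $i_r=\lceil rh/s\rceil$ for $r\in[0\dd s]$. We go through the $sU/B$ tasks at levels $i_1,\dots,i_s$ in a fixed order. For each, we write one bit saying whether it is good, and we skip it if it is not.

For a good task, we build a selection by scanning its sites in the order of their first probes. Roots are live. Other sites without a live parent are not live. For a link, let $o$ and $o'$ be the locations of its path at the levels of its origin and its anchor. There are three cases.
\begin{itemize}
\item \textbf{Closed Case:} $o$ is closed. The link is not live, and nothing is output.
\item \textbf{Merging Case:} $o$ and $o'$ are both open. The link is live. If they are in different groups, we output the home of the anchor, using $\log D$ bits, and merge the two groups.
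\item \textbf{Closing Case:} $o$ is open and $o'$ is closed. The link is not live. Let $i$ and $i'$ be the smallest and largest levels among $o'$ and the members of the group of $o$. We output the coordinates of the label other than $\Delta_{i+1},\dots,\Delta_{i'}$, and we close the whole group. The interval $[i,i']$ is called a \emph{span} on this path.
\end{itemize}
We write the hint of the resulting selection, the index in $Z$ of a fitting tape, and the outputs in order.

At the end of each stage, we write the full label of every group with at least two members and close it. After the last stage, we write the labels of all names that are still open.

\begin{lemma}\label{lem:decode}
The decoder recovers $\pi$.
\end{lemma}
\begin{proof}
For each good task, the decoder runs the replay with the given hint and tape. The tape fits, so it suffices to show that the decoder can answer the requests and update its groups. We maintain that it knows the home of every live site met so far. It then reads the content of each live probe from the memory of that home, by Lemma~\ref{lem:sites}. The home of a root is the copy in the task.

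Suppose that the replay announces the origin $a$ and the anchor $a'$ of a link. By Lemma~\ref{lem:sites}, the name of $o$ consists of $a$ and the home of the parent. So the decoder knows whether $o$ is closed, and the hint distinguishes the other two cases.

In the Closed Case, the decoder already has the requested label.

In the Merging Case, $o'$ is in the group of $o$ exactly when that group has a member with slot $a'$. The decoder takes the home of the link from the name of this member, or else from the encoding. It then knows the name of $o'$.

In the Closing Case, it knows $a'$ and the slots of all members of the group. In particular, it knows the slots of the path at levels $i$ and $i'$. These give $\Delta_{i+1},\dots,\Delta_{i'}$, and the encoding gives the rest of the requested label.

In the end every location is closed.
\end{proof}

\paragraph{The savings.} A group of $p$ locations is formed by $p-1$ merges, each costing $\log D$ bits. Closing it costs $\log D$ bits, less $\log q$ times the length of its span if it has one. All homes and labels together therefore take exactly
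\begin{equation}\label{eq:par}
(h+1)U\log D-(\text{total length of all spans})\cdot\log q
\end{equation}
bits. The next lemma shows that the spans of \emph{each} stage cover almost all of every path, up to the error probability.

\begin{lemma}\label{lem:cover}
The spans created in any one stage have expected total length at least $Uh\,(1-2\eta-6/\Lambda-24t/g)$.
\end{lemma}
\begin{proof}
Call a location \emph{old} if it was closed before the stage began. An old location at a positive level played the role of $o$ or $o'$ for a link in an earlier stage. Each task has at most $\tau\le3tB$ links. So the number of old locations at positive levels is at most
\[
2\tau\cdot\frac UB\sum_{j'<j}g^{j'}\le\frac{12\,tsU}{g}.
\]

Fix a path. Take the union of the spans created on it in this stage, together with all integer points of $[0,h]$. We call the connected components of this set \emph{pieces}. The span of a group contains the levels of its members and the level of a location that was closed earlier. By induction, if a location is old or is closed by the Closing Case in this stage, then its piece contains the level of an old location of the path.

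The path has $s$ \emph{gaps} $[i_{r-1},i_r]$, each of length at most $2h/s$. Let $(a,u)$ be the name of its location at level $i_r$. Assign the gap to the task $(u,Q)$ with $a\in Q$. Each task of the stage is assigned $B$ gaps over all paths.

Suppose that this task is good. Its run draws our path at $a$, in a root. The answer is correct, so the run also probes the dummy cell of the path's source. The source is thus the anchor of a link, and its location is closed from the start. After this link is handled, the location at level $i_r$ is closed. Hence the piece of $i_r$ contains the level of an old location.

If the gap is not contained in this piece, then the piece has its left end in $(i_{r-1},i_r]$. The old location is then at a positive level. Distinct such gaps of the path have distinct pieces, and hence distinct old locations.

So every gap that is not covered by spans is charged to a task that is not good, or to its own old location at a positive level. The expected number of such gaps, over all paths, is at most $(\eta+3/\Lambda+12t/g)\,sU$. We multiply this by $2h/s$ and subtract it from $Uh$.
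\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tracing}]
By Lemma~\ref{lem:size}, the memories take at most $kDN$ bits in expectation. The flag, the hint, and the tape index of a task take $\cO(\tau\log\Lambda)$ bits. A stage has at most $Uh$ tasks, so by~\eqref{eq:small} these cost $\cO(\varepsilon/C)\,DN$ bits per stage. Both $1/\Lambda$ and $t/g$ are at most $\varepsilon/C$. By~\eqref{eq:par} and Lemma~\ref{lem:cover}, the expected length of the encoding is at most
\[
kDN+(h+1)U\log D-J\bigl(1-2\eta-\cO(\varepsilon/C)\bigr)DN .
\]

The decoder reads the encoding from left to right and knows when it ends. So the expected length is at least the entropy of $\pi$, which is
\[
(h+1)HD\log(D!)\ge(h+1)U(\log D-2).
\]
Finally, $2(h+1)U\le3DN/\log q=\cO(\varepsilon/C)\,DN$. Comparing the two bounds gives $k\ge J(1-2\eta-\cO(\varepsilon/C))$. The theorem follows for large $C$.
\end{proof}

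\section{A $(\log_\sigma n)^{\Omega(1/k)}$-probe Lower Bound for Texts}\label{sec:texts}

We now write a routing as a text in which every rank corresponds to a fixed slot.

Let $q$ be the largest power of two with $10h^2q\le\sigma$. Since $\sigma\ge400h^4$, we have $q\ge\sqrt\sigma$. Let $\mathcal{H}=[0\dd h)^{h+1}$, and write its elements as $\beta=\beta_0\cdots\beta_h$. Letters are triples in $[0\dd10h)\times[0\dd h)\times[0\dd q)$, ordered lexicographically. There are at most $\sigma$ of them.

For a path $(\beta,x,\Delta)$, put $y=x+\Delta$ and
\[
w=x\,x\,x\,x\;y\;\bar y\;\bar x\,\bar x\,\bar x\,\bar x,
\]
where a bar denotes reversal and $w$ is indexed from $0$. The \emph{block} of the path has $10h$ letters. Its letter at \emph{phase} $\varphi\in[0\dd10h)$ is
\[
\bigl(\varphi,\ \beta_{\varphi\bmod(h+1)},\ w[\varphi]\bigr).
\]
The text of a routing is the concatenation of its blocks in increasing order of $(\beta,x)$, followed by $\$$. Let $\cT_{\sigma,h}$ be the family of all these texts. Their length is $n=10hHD+1$. Hence
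\[
h/2\le\log_\sigma n\le h+1,\qquad h\le L\le3h,\qquad N\le n\log\sigma\le22N.
\]
A position inside a block determines the source of the block's path.

Put $\lev(\varphi)=\max\{0,\min\{\varphi-3h,\ h,\ 6h-\varphi\}\}$.

\begin{lemma}\label{lem:ranks}
The rank of the suffix starting at phase $\varphi$ of a block depends only on $\varphi$ and on the slot of the block's path at level $\lev(\varphi)$. It does not otherwise depend on the routing.
\end{lemma}
\begin{proof}
Regard each letter as three consecutive symbols; this does not change the order of the suffixes. We choose a prefix of the suffix, its \emph{signature}. For fixed $\varphi$, the signature and the slot will determine each other.
\begin{itemize}
\item If $4h<\varphi<5h$, the signature extends through phase $6h-1$. It has at least $h+1$ letters, and its third components are a suffix of $y$ followed by $\bar y$. So it corresponds to $(\beta,y)$, the slot at level $h$.
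\item If $\varphi\ge9h$, it extends through the first $h+1$ letters of the next block, or through $\$$. These letters identify the successor of $(\beta,x)$. So it corresponds to the source.
\item Otherwise, it consists of $h$ letters and the first two components of the next letter. The second components list all of $\beta$. The third components are a fixed rearrangement of the vector of the slot at level $\lev(\varphi)$. For example, at phase $3h+i$ with $i\in[0\dd h]$, they are $x_{i+1}\cdots x_h\,y_1\cdots y_i$.
\end{itemize}
Signatures of different phases differ in their first symbol. Signatures of the same phase are distinct and have equal length, except for one that may end with $\$$. So no signature is a prefix of another.

A routing covers each slot once. Every text of the family therefore has the same set of signatures, each belonging to one suffix. The suffix $\$$ comes first, and the others are ordered by their signatures.
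\end{proof}

\begin{lemma}\label{lem:transfer}
The memory of a $\lambda$-local index for $\cT_{\sigma,h}$ is a $20h\lambda$-local encoding of the routing.
\end{lemma}
\begin{proof}
Assign each position in a block to the source of that block. Assign the rank of each suffix starting in a block to the slot given by Lemma~\ref{lem:ranks}. This assignment does not depend on the routing, and each slot receives at most $20h$ entries.

The path through the assigned slot determines the position and the letters of its block. By Lemma~\ref{lem:ranks}, it also determines all ranks in that block. Since $L\le3h$, a record reaches into an adjacent block only at phases below $3h$ or at least $7h$. There the letters and ranks depend only on the source of the adjacent block, which is determined by the order of the blocks. So each record is a function of the label at the assigned slot. The two entries of the sentinel have constant records.
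\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:transfer}, the index is a $20h\lambda$-local encoding of the routing in at most $22kN$ bits. We use it to solve \textsc{Tracing}.

For the first claim, take $B=1$. Given a slot at level $i$, Lemma~\ref{lem:ranks} gives the corresponding rank $r$ for phase $3h+i$, without any probe. The value $\SA[r]$ identifies the block, and hence the source.

For the second claim, take $B=h$. A batch at level $i$ consists of $h$ slots that agree in their vector and in all digits of $\beta$ except $\beta_{(4h+i)\bmod(h+1)}$. The blocks of their paths have the same letters at phases $3h+i,\dots,4h+i-1$, and the batch determines these letters. They form a pattern of length $h$, which occurs once in each of these $h$ blocks and nowhere else. Reporting it gives the $h$ sources with at most $2tB$ probes.

In both cases we may assume that $t\le h$. We use Theorem~\ref{thm:tracing} with $\lceil2t\rceil$ in place of $t$, with $\varepsilon=1/12$, and with $\eta=1/3$. Then $g=\cO(t)$.

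If the hypothesis on $q$ fails, then $\frac12\log\sigma\le\log q=\cO(tB\log(\lambda h))$. This gives the second term of each minimum. Otherwise $22k\ge\frac14\log_gh$, so $g\ge h^{1/(88k)}$. This gives the first term.
\end{proof}

\section{Applications}\label{sec:apps}

We now compare our lower bounds with the known upper bounds.

\subsection{Ball Inheritance}

In ball inheritance~\cite{CLP11}, an ordered list of balls at the root of a tree is distributed down to the leaves. Every node keeps its balls in their original order. Given a node and an index in its list, a query asks for the leaf that this ball reaches.

\textsc{Tracing} with $H=B=1$ is a balanced special case, on a $q$-ary tree of depth $h$. The ball $(x,\Delta)$ starts at index $y=x+\Delta$ and ends at the leaf $x_h\cdots x_1$. At the node $x_h\cdots x_{i+1}$ it has index $y_1\cdots y_i$, so the node and the index together form its slot at level $i$.

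The following is the known skip-pointer scheme. We include the proof to check that it is local.

\begin{proposition}[cf.~\cite{Cha88,GV05,CLP11}]\label{prop:upper}
For every integer $K\ge1$, \textsc{Tracing} with $B=1$ has a deterministic $\max\{h,2K\}$-local structure of at most $KN$ bits, with cells of $\log D$ bits and $\cO(Kh^{1/K})$ probes per query.
\end{proposition}
\begin{proof}
Let $b=\lceil h^{1/K}\rceil$. For each $j\in[0\dd K)$ and each slot whose level $i>0$ is divisible by $b^j$, store the coordinates $\Delta_{i-b^j+1},\dots,\Delta_i$ of its path. This takes at most $N$ bits for each $j$. Pack these fields into cells in a fixed order. A cell meets at most $h$ fields, and a field meets at most two cells.

From level $i$, a query takes the largest $j<K$ such that $b^j$ divides $i$. It reads the field and moves to the slot of the path at level $i-b^j$. Each $j$ is used at most $b$ times.
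\end{proof}

We show that this scheme has the best possible exponent for every space budget.

\begin{theorem}
Fix a real number $k\ge1$. Let $\lambda\ge\max\{h,2k\}$ and $\log q\ge h\log(\lambda h^2)$. The optimal number of probes of a deterministic $\lambda$-local structure of at most $kN$ bits for \textsc{Tracing} with $B=1$ is $\Theta(h^{1/\lfloor k\rfloor})$, where the constants depend only on $k$.
\end{theorem}
\begin{proof}
Put $K=\lfloor k\rfloor$. Proposition~\ref{prop:upper} gives the upper bound.

For the lower bound, choose $\varepsilon>0$ with $(1-\varepsilon)(K+1)>k$, and let $g=\lceil Ct/\varepsilon\rceil$. Suppose that $g\le h^{1/K}$. Then Theorem~\ref{thm:tracing} applies with $\eta=0$ and gives $k\ge(1-\varepsilon)(K+1)$, a contradiction. Hence $t=\Omega(h^{1/K})$.
\end{proof}

\subsection{Suffix Array Access}

For unrestricted indexes, the following bounds are known.

\begin{proposition}[\cite{GV05,KK26a}]
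For every constant $\epsilon>0$, suffix array access takes $\cO(\log_\sigma^\epsilon n)$ time in $\cO(n\log\sigma)$ bits. With words of $\Theta(\log n)$ bits, every deterministic $\cO(n)$-bit structure for binary texts needs $\Omega(\log\log n/\log\log\log n)$ probes.
\end{proposition}

For local indexes over large alphabets, we close the gap.

\begin{theorem}\label{thm:sa}
Assume~\eqref{eq:regime}, and consider $\lambda$-local indexes for $\cT_{\sigma,h}$ as $h\to\infty$.
\begin{enumerate}
\item For constant $k\ge1$, the optimal number of probes for suffix array access in $kn\log\sigma$ bits is $(\log_\sigma n)^{\Theta(1/k)}$.
\item For constant $c\ge2$, the optimal size for access with $(\log\log n)^c$ probes is
$\Theta\bigl(n\log\sigma\cdot\frac{\log\log n}{\log\log\log n}\bigr)$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives $t=\Omega(h^{1/(88k)})$, and $\log h=\Theta(\log\log n)$. Both lower bounds follow.

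For the upper bounds, use Proposition~\ref{prop:upper}. By Lemma~\ref{lem:ranks}, every rank other than that of $\$$ determines a phase and a slot. The phase and the source of the slot's path give the position. Since $L\ge h$, the fields stored for a slot at level $i$ are functions of the record of its rank for phase $3h+i$. So the index is $\max\{h,2K\}$-local and has at most $Kn\log\sigma$ bits. Take $K=\lfloor k\rfloor$ for the first claim and $K=\lceil\log h/\log\log h\rceil$ for the second.
\end{proof}

\subsection{Reporting Occurrences}

The framework of~\cite{PT26} relies on the following reporting bound.

\begin{proposition}[\cite{GV05,BN14}]
For every constant $\epsilon>0$, there is an index of $\cO(n\log\sigma)$ bits that reports the occurrences of a pattern in $\cO(m+\occ\cdot\log_\sigma^\epsilon n)$ time.
\end{proposition}

On our texts, a local index attains this bound, and none can make its overhead $\log^{o(1)}n$.

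\begin{theorem}
Assume~\eqref{eq:regime}, and consider $\lambda$-local indexes of $\cO(n\log\sigma)$ bits for $\cT_{\sigma,h}$ as $h\to\infty$. For every constant $\epsilon>0$, some such index reports with $\cO(m+\occ\cdot\log_\sigma^\epsilon n)$ probes. No such index reports with $(m+\occ)\log^{o(1)}n$ probes, even with error probability $1/3$.
\end{theorem}
\begin{proof}
The lower bound is the second claim of Theorem~\ref{thm:main}.

For the upper bound, store the packed text together with the index of Theorem~\ref{thm:sa} for $K=\lceil1/\epsilon\rceil$. The signatures of all ranks are known without probes. If the pattern properly extends a signature, then $m>h$ and only one rank is a candidate. We retrieve its position and compare the pattern with the text, using $\cO(m)$ probes. Otherwise, the occurrences correspond exactly to the signatures that begin with the pattern. We retrieve each of them with $\cO(h^{\epsilon})$ probes.
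\end{proof}

\end{document}
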